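\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Gam}{\Gamma_{\mathbb{R}}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\sums}{\mathop{{\sum}^{*}}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\intt}{\int_{-\infty}^{\infty}}
\newcommand{\lam}{\lambda_f}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A triple product of $L$-functions]{A short proof of a mean value theorem for a triple product of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buttcane and Khan obtained an asymptotic, with a power saving, for a mean value of $L$-functions related to the $L^4$-norm of dihedral Maass forms. Their proof rests on spectral reciprocity and on the subconvexity theorems of Michel and Venkatesh. We give a shorter proof which needs neither. One lemma turns the off-diagonal into a shifted convolution sum, and a second use of the same lemma bounds that sum.
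\end{abstract}

\maketitle

\section{Introduction}

The mean value studied here comes from arithmetic quantum chaos. Berry's random wave model \cite{ber} predicts that the moments of a Hecke--Maass form become Gaussian as its eigenvalue grows. For a dihedral form, Parseval's identity and the triple product formula turn the fourth moment into a spectral average of products of three central $L$-values. Luo \cite{luo} used this to bound the fourth moment almost optimally. Buttcane and Khan \cite{bk} then evaluated a level one model of the part of the average which carries the main term. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
Let $d\equiv 1\bmod 4$ be prime and let $\chi$ be the quadratic character modulo $d$. Let $u_j$, with eigenvalues $\frac14+t_j^2$, run over an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb{Z})$. Let $f$ be an even member of the basis, with eigenvalue $\frac14+T^2$ and $T>0$, and put
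\[
\cL(s)=\frac{L(1,\chi)L(1+s,f)L(1+s,f\times\chi)}{L(2+2s,\chi)}.
\]
For a computable absolute constant $\delta>0$, we have
\begin{equation}\label{mainline}
\frac{1}{T^2}\sum_{j\ge1}e^{-t_j^2/T^2}\frac{L(\thalf,u_j)L(\thalf,u_j\times\chi)L(\thalf,u_j\times f)}{L(1,\sym^2u_j)}=\frac{2\cL(0)}{\pi^2}\log T+C+O_d(T^{-\delta}).
\end{equation}
Here, with $\gamma$ Euler's constant and $\mathrm{Ei}$ the exponential integral,
\begin{equation}\label{constant}
C=\frac{\cL'(0)}{\pi^2}+\frac{\cL(0)}{\pi^2}\Big(2\gamma-2\log2\pi-\frac{\mathrm{Ei}(1)}{e}\Big).
\end{equation}
\end{theorem}

The term $2\gamma\cL(0)/\pi^2$ is missing from the value of $C$ in the arXiv version of \cite{bk}. In Section 6 of that paper a residue at a double pole is computed with $1/(2s)$ in place of $\zeta(1+2s)$. If the constant term of $\zeta(1+2s)$ is retained, that computation also gives \eqref{constant}.

The proof in \cite{bk} applies Kuznetsov's formula with both signs, Poisson summation in two variables, and Voronoi summation for $f$. It then applies Kuznetsov's formula in the reverse direction, with nebentypus $\chi$, and concludes with the subconvex bounds of Michel and Venkatesh \cite{mv} for $GL(2)\times GL(2)$ and $GL(2)$. This chain of transformations, now called spectral reciprocity, also underlies the treatment of the corresponding mean values by Djankovi\'c and Khan \cite{dk} and by Humphries and Khan \cite{hk}. The latter paper settles the fourth moment problem for dihedral forms. More recently, Humphries and Yang \cite{hy} have made the $GL(2)\times GL(2)$ bound of \cite{mv} explicit, and Zhu \cite{zhu} has announced the fourth moment asymptotic in level one, without a rate, by a method based on Fourier expansions.

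We use Kuznetsov's formula only with equal signs and only in the forward direction. Apart from this we need Voronoi summation for the divisor function $b=1*\chi$, Weil's bound, the large sieve, and standard facts about $L$-functions. The only subconvex estimate that we quote is Weyl's bound for $\zeta(s)$. The deep input of \cite{bk} is replaced by a power saving in the sum
\begin{equation}\label{shifted}
\sum_{r\asymp T^2}\lam(r)\,b(r+\ell)
\end{equation}
for small $\ell$. This is Proposition \ref{shiftprop}, which we prove in full. For $\ell=0$ it is itself a form of subconvexity, but it costs little, because its proof repeats the step that led to \eqref{shifted}. We make no attempt to optimize $\delta$.

The ingredients have clear precedents. The removal of the extreme spectral ranges and the treatment of the continuous spectrum follow \cite{bk}. Lemma \ref{bessel} uses the standard method of averaging Bessel functions, as in \cite[Lemma 5.8]{iwatop} and \cite{bk}. That a twisted second moment leads to shifted divisor sums goes back to Kuznetsov and Motohashi (see \cite[Chapter 3]{moto}), and the resonance behind Lemma \ref{resonance} appears in \cite[Appendix C]{ils}. Our treatment of \eqref{shifted} adapts the short mean squares by which Iwaniec \cite{iwa}, Sarnak \cite{sar}, and Liu and Ye \cite{ly} proved subconvexity in the spectral and weight aspects. What we add is the observation that Theorem \ref{main} reduces directly to \eqref{shifted}, and that a very crude version of this method, with no spectral analysis of shifted sums and no evaluation of off-diagonal main terms, is enough to bound it.

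\section{Sketch}

In this section we ignore $d$, smooth weights and small powers of $T$. We treat $L(s,u_j)L(s,u_j\times\chi)$ as one $L$-function of degree four, with coefficients $b(n)\lambda_j(n)$. Like $L(s,u_j\times f)$, it has root number $1$ for both parities and an approximate functional equation of length $T^2$. Kuznetsov's formula gives a diagonal of size $T^2$, which is the main term. In the off-diagonal only bounded moduli $c$ survive, and for $c=1$ we must show that
\[
\sum_{n,r\asymp T^2}b(n)\lam(r)\frac{e(2\sqrt{nr})}{(nr)^{1/4}}
\]
is smaller than $T^2$ by a power of $T$. The exponential resonates with the Bessel function in Voronoi's formula. As a result, for bounded $\ell$,
\begin{equation}\label{sketch}
\sum_{n\asymp T^2}b(n+\ell)\frac{e(2\sqrt{nr})}{(nr)^{1/4}}\quad\text{is a combination of the } b(r+m)\text{ with }m\text{ bounded}.
\end{equation}
The case $\ell=0$ of \eqref{sketch} reduces the problem to a power saving in \eqref{shifted}.

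Now bound the square of \eqref{shifted} by the sum of the same squares over all forms with $|t_j-T|\le T/M$, where $M$ is a small power of $T$. Kuznetsov's formula gives a diagonal of size $T^4/M$. By \eqref{sketch} again, the modulus $c\le M$ contributes roughly
\[
\frac{T^2}{M}\sum_{r\asymp T^2}b(r+\ell)b(r+m)\,e\Big(-\frac{cT^2}{r}\Big).
\]
For bounded $c$ the trivial estimate is again $T^4/M$. For larger $c$ the exponential destroys the main term of this additive divisor sum, and Weil's bound saves a fixed power of $T$ in the remainder. So \eqref{shifted} is $O(T^2M^{-1/2})$.

\section{Preliminaries}

\subsection*{Convention}
We assume that $T$ is large, and write $X=T^2$ and $e(x)=e^{2\pi ix}$. The constants $\epsilon>0$ and $A>0$ are arbitrarily small and arbitrarily large, and may change from line to line. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$.

The letter $Z$ denotes a parameter with $T^{\eta}\le Z\le T^{\eta_0}$, where $\eta_0$ is a small absolute constant and $\eta>0$ is fixed. Implied constants may depend on $d,\epsilon,A$ and $\eta$. However, \emph{an exponent written as $O(1)$ is always absolute and computable}. Factors $T^\epsilon$ can be absorbed into $Z^{O(1)}$.

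A smooth function of one or two variables is \emph{$Z$-flat} if it is supported in $[1/Z,Z]$ or $[1/Z,Z]^2$, and its derivatives of each order $\nu\ge0$ are $O_\nu(Z^{\nu+1})$. This condition becomes weaker as $Z$ increases.

\subsection{\texorpdfstring{$L$-functions}{L-functions}}
Let $\lambda_j(n)$ and $\lam(n)$ be the Hecke eigenvalues of $u_j$ and $f$, and put $\omega_j=1/L(1,\sym^2u_j)$. By \cite[Lemma 1]{iwa},
\begin{equation}\label{rankin}
\sum_{n\le x}\lambda_j(n)^2\ll t_j^\epsilon x.
\end{equation}
Hence $L(1,\sym^2f)\ll T^\epsilon$, and the convexity bounds used below are uniform in the forms. With $b(n)=\sum_{k|n}\chi(k)$, the Hecke relations give
\begin{align}
\label{L1}L_1(s,u_j)&:=L(s,u_j)L(s,u_j\times\chi)=L(2s,\chi)\sum_{n\ge1}\frac{b(n)\lambda_j(n)}{n^s},\\
\label{L2}L_2(s,u_j)&:=L(s,u_j\times f)=\zeta(2s)\sum_{n\ge1}\frac{\lam(n)\lambda_j(n)}{n^s}.
\end{align}
We write both series as $\zeta_k(2s)\sum a_k(n)\lambda_j(n)n^{-s}$, for $k=1,2$. Let $p_j=0$ or $1$ according as $u_j$ is even or odd, let $\Gam(s)=\pi^{-s/2}\Gamma(s/2)$, and put
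\[
\Gamma_1(s)=d^s\prod_\pm\Gam(s+p_j\pm it_j)^2,\qquad \Gamma_2(s)=\prod_\pm\prod_\pm\Gam(s+p_j\pm it_j\pm iT).
\]
Then $\Gamma_k(s)L_k(s,u_j)$ is invariant under $s\mapsto1-s$. No sign occurs for $k=1$, because the two factors of $L_1$ have the same root number. These functions are entire, except for simple poles at $0$ and $1$ when $k=2$ and $u_j=f$.

Replacing $\lambda_j(n)$ by $\lambda(n,t)=\sum_{lm=n}(l/m)^{it}$ in the two series gives
\[
L_1(s,t)=\prod_\pm\zeta(s\pm it)L(s\pm it,\chi),\qquad L_2(s,t)=\prod_\pm L(s\pm it,f).
\]
These satisfy the same functional equations, with $t_j=t$ and $p_j=0$.

\subsection{Approximate functional equations}
Let $G(s)=(1-4s^2)e^{s^2}$. The functional equation gives
\begin{equation}\label{afe}
L_k(\thalf,u_j)=\frac{1}{\pi i}\int_{(1)}L_k(\thalf+s,u_j)\frac{\Gamma_k(\half+s)}{\Gamma_k(\half)}G(s)\frac{ds}{s}.
\end{equation}
Define
\[
Q_1(t)=\frac{d\,t^2}{4\pi^2},\qquad Q_2(t)=\frac{|t^2-T^2|}{4\pi^2},\qquad V_k(x)=\frac{1}{2\pi i}\int_{(1)}\zeta_k(1+2s)G(s)x^{-s}\frac{ds}{s}.
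\]
Moving the contour shows that $x^\nu V_k^{(\nu)}(x)\ll_{\nu,\sigma}x^{-\sigma}$ for every $\sigma>0$, and that
\begin{equation}\label{Vsmall}
V_1(x)=L(1,\chi)+O(x^A),\qquad V_2(x)=\gamma-\thalf\log x+O(x^A).
\end{equation}
Put
\[
\Sigma_k(u_j)=2\sum_{n\ge1}\frac{a_k(n)\lambda_j(n)}{\sqrt n}V_k\Big(\frac{n}{Q_k(t_j)}\Big),
\]
and define $\Sigma_k(t)$ in the same way with $\lambda(n,t)$ and $Q_k(t)$.

\begin{lemma}\label{afelemma}
If $y=t_j^2/X$ satisfies $1/Z\le y\le Z$ and $|1-y|\ge1/Z$, then
\[
L_k(\thalf,u_j)=\Sigma_k(u_j)+O(Z^{O(1)}T^{-1}).
\]
The same holds with $t$ in place of $u_j$ and $t_j$.
\end{lemma}

\begin{proof}
Move the line in \eqref{afe} to $\Re s=\epsilon$. The part with $|s|>T^\epsilon$ is negligible. For $\Re z$ bounded, $|z|\ll T^\epsilon$ and $|\tau|\gg T/Z$, Stirling's formula gives
\[
\Gam(z+i\tau)\Gam(z-i\tau)=2\Big(\frac{|\tau|}{2\pi}\Big)^{z-1}e^{-\pi|\tau|/2}\big(1+O(T^\epsilon\tau^{-2})\big),
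\]
since the terms of order $1/\tau$ cancel in the product. We use this with $\tau=t_j$ and $\tau=t_j\pm T$. For either parity, the ratio of gamma factors in \eqref{afe} is therefore $Q_k(t_j)^s(1+O(Z^{O(1)}T^{-2}))$. The first term gives $\Sigma_k(u_j)$. The second is acceptable, as $L_k(\half+s,u_j)\ll Z^{O(1)}T$ by convexity. For $L_k(s,t)$ the proof is the same, because the poles met at $s=\pm\half\pm it$ have negligible residues.
\end{proof}

\subsection{Kuznetsov trace formula}
Let $N\in\{1,d\}$. Let $F$ run over any orthonormal basis of Maass cusp forms for $\Gamma_0(N)$ with trivial character, written as
\[
F(x+iy)=\sqrt{2\cosh\pi t_F}\,\sum_{n\ne0}\rho_F(n)\sqrt y\,K_{it_F}(2\pi|n|y)e(nx).
\]
Let $\rho_{\mathfrak a}(n,t)$ be the coefficients of the Eisenstein series $E_{\mathfrak a}(z,\half+it)$, normalized in the same way. Put
\[
\cK_N(n,r;h)=\sum_Fh(t_F)\rho_F(n)\overline{\rho_F(r)}+\sum_{\mathfrak a}\intt h(t)\rho_{\mathfrak a}(n,t)\overline{\rho_{\mathfrak a}(r,t)}\frac{dt}{4\pi}.
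\]
In level one, $\rho_{u_j}(n)\overline{\rho_{u_j}(r)}=\omega_j\lambda_j(n)\lambda_j(r)$, and
\begin{equation}\label{levelone}
\cK_1(n,r;h)=\sum_j\omega_j\lambda_j(n)\lambda_j(r)h(t_j)+\intt\frac{\lambda(n,t)\lambda(r,t)}{|\zeta(1+2it)|^2}h(t)\frac{dt}{2\pi}.
\end{equation}

\begin{lemma}\label{kuz}\cite[Theorem 16.3]{ik}
Let $h$ be even, entire and of rapid decay in horizontal strips. For $n,r\ge1$,
\[
\cK_N(n,r;h)=\frac{\delta_{n,r}}{2\pi^2}\intt h(t)\,t\tanh(\pi t)\,dt+\sum_{N|c}\frac{S(n,r;c)}{c}\,h^+\Big(\frac{4\pi\sqrt{nr}}{c}\Big),
\]
where $S(n,r;c)$ is the Kloosterman sum and
\[
h^+(x)=\frac i\pi\intt J_{2it}(x)\frac{h(t)\,t}{\cosh\pi t}\,dt.
\]
\end{lemma}

We also use that the part of $\cK_N(n,n;1)$ with spectral parameter at most $K$ in modulus is bounded by a fixed power of $nK$, for $K\ge2$; see \cite[Section 16.5]{ik}.

\subsection{Spectral large sieve}
Jutila \cite{jut} proved that for $1\le H\le K$ and any complex numbers $\alpha_n$,
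\[
\sum_{K\le t_j\le K+H}\omega_j\Big|\sum_{n\le x}\alpha_n\lambda_j(n)\Big|^2\ll(Kx)^\epsilon(KH+x)\sum_{n\le x}|\alpha_n|^2.
\]
Suppose that the analytic conductor of $L_k(\half,u_j)$ is $O(x^2)$ on some range of $t_j$. In \eqref{afe} we can truncate the series at $x^{1+\epsilon}$, move the line to $\Re s=\epsilon$, and apply the large sieve under the integral. The conductors are of size $t_j^4$ and $(t_j+T)^2(1+|t_j-T|)^2$. With \eqref{rankin} we obtain, for $K\ge1$ and $1\le H\le T/2$,
\begin{gather}
\label{ls1}\sum_{t_j\le K}\omega_j|L_1(\thalf,u_j)|^2\ll K^{2+\epsilon},\qquad\sum_{t_j\le K}\omega_j|L_2(\thalf,u_j)|^2\ll(K+T)^{2+\epsilon},\\
\label{ls2}\sum_{|t_j-T|\le H}\omega_j|L_2(\thalf,u_j)|^2\ll T^{1+\epsilon}H.
\end{gather}

\subsection{Voronoi summation formula}
Extend $b$ to $\mathbb{Z}$ by $b(-n)=b(n)$ and $b(0)=\sqrt d\,L(1,\chi)$. Put $\cJ(0)=1$ and, for $y>0$,
\[
\cJ(y)=-2\pi Y_0(4\pi\sqrt y),\qquad\cJ(-y)=4K_0(4\pi\sqrt y).
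\]
If $d|c$, let $\kappa_c=1$ and $\psi_c(a)=\chi(a)$. Otherwise let $\kappa_c=d$ and $\psi_c(a)=\chi(c)$. In both cases $(\kappa_c,c)=1$.

\begin{lemma}\label{voronoi}\cite[Section 4.5]{ik}
For $(a,c)=1$ and $\Phi$ smooth and compactly supported in $(0,\infty)$,
\[
\sum_{n\ge1}b(n)e\Big(\frac{an}{c}\Big)\Phi(n)=\frac{\psi_c(a)}{c\sqrt{\kappa_c}}\sum_{q\in\mathbb{Z}}b(q)e\Big(-\frac{\overline{a\kappa_c}\,q}{c}\Big)\int_0^\infty\Phi(x)\cJ\Big(\frac{qx}{\kappa_cc^2}\Big)dx,
\]
where the bar denotes the inverse modulo $c$.
\end{lemma}

We have $\cJ(y)\ll|y|^{-1/4}$ for $y\ne0$, and $\cJ(-y)\ll e^{-\sqrt y}$ for $y\ge1$. Also for $y\ge1$,
\begin{equation}\label{Jasymp}
\cJ(y)=\sum_\pm e(\pm2\sqrt y)\cJ_\pm(y),\quad y^\nu\cJ_\pm^{(\nu)}(y)\ll_\nu y^{-\frac14},\quad\cJ_\pm(y)=\frac{1\pm i}{2y^{1/4}}+O(y^{-\frac34}).
\end{equation}
Summing over $a$ will produce the sums
\begin{equation}\label{weil}
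S^\chi(\ell,m;c)=\sums_{a\bmod c}\psi_c(a)e\Big(-\frac{a\ell+\overline{a\kappa_c}\,m}{c}\Big)\ll c^{\half+\epsilon}(m,c)^{\half}.
\end{equation}
The estimate is Weil's bound. When $d|c$, one first writes $\chi(a)$ as a combination of the $e(av/d)$ to reduce to ordinary Kloosterman sums.

\subsection{Shifted convolution sums}
The following estimate is proved in Section \ref{shiftsection}, independently of Sections \ref{applysection}--\ref{diagsection}.

\begin{proposition}\label{shiftprop}
There is a computable absolute constant $\Delta>0$ with the following property. If $\kappa\in\{1,d\}$, $\ell$ is an integer with $|\ell|\le T^\Delta$, and $g$ is $T^\Delta$-flat, then
\[
\sum_{r\ge1}\lam(r)\,b(\kappa r+\ell)\,g\Big(\frac rX\Big)\ll T^{2-\Delta}.
\]
\end{proposition}

\subsection{Averages of Bessel functions}
For a flat function $w$, extended by zero to $\mathbb{R}$, write $w_T(t)=w(t^2/X)$ and $\widehat w(\xi)=\int w(y)e(-\xi y)\,dy$. Put
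\[
\Psi_c(n,r)=\frac{S(n,r;c)}{(nr)^{1/4}}\,e\Big(\frac{2\sqrt{nr}}{c}\Big).
\]

\begin{lemma}\label{bessel}
Let $N\in\{1,d\}$, let $w$ be real and $Z$-flat, and let $1\le n,r\le ZX$. Then
\[
\cK_N(n,r;w_T)=\frac{X}{2\pi^2}\bigg(\delta_{n,r}\widehat w(0)+\Re\sum_{N|c}\frac{1+i}{\sqrt c}\,\Psi_c(n,r)\,\widehat w\Big(\frac{cX}{4\pi^2\sqrt{nr}}\Big)\bigg)+O\Big(\frac{Z^{O(1)}}{T}\Big).
\]
\end{lemma}

\begin{proof}
Fix an even function $\phi$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. Then Lemma \ref{kuz} applies to $h=w_T*\phi$. We have $w_T^{(\nu)}\ll Z(Z^2/T)^\nu$, and $w_T$ vanishes for $|t|<T/\sqrt Z$. Therefore
\[
h(t)-w_T(t)\ll T^{-A}(1+|t|)^{-A}\qquad\text{for }t\in\mathbb{R}\cup[-\tfrac i2,\tfrac i2].
\]
So the spectral side and the diagonal term for $h$ differ negligibly from $\cK_N(n,r;w_T)$ and $\delta_{n,r}X\widehat w(0)/2\pi^2$.

Poisson's integral for the Bessel function gives $J_{2it}(x)/\cosh\pi t\ll x^\sigma$ on the lines $\Re(2it)=\sigma$, for $\sigma=0$ and $\sigma=\frac34$. Moving to the second line, we get $h^+(x)\ll T^3x^{3/4}$. By Weil's bound the moduli $c>T^{100}$ then contribute $O(T^{-1})$. In the sum stated in the lemma they are negligible. For the other moduli, the bound on the first line lets us replace $h$ by $w_T$.

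By \cite[p.~180]{watson},
\[
\frac{J_{2it}(x)-J_{-2it}(x)}{\cosh\pi t}=\frac{2\tanh\pi t}{\pi i}\intt\cos(x\cosh v)e^{2itv}dv,
\]
where the integral converges locally uniformly in $t$. Up to a negligible error, it follows that
\[
w_T^+(x)=\frac1{\pi^2}\intt\cos(x\cosh v)\varphi(v)\,dv,\qquad\varphi(v)=\intt w_T(t)|t|e^{2itv}dt.
\]
Integration by parts gives $\varphi(v)\ll XZ^2(1+T|v|/Z^2)^{-A}$. Thus replacing $\cosh v$ by $1+v^2/2$ costs $O(xZ^{O(1)}T^{-3}+T^{-A})$. With $x=4\pi\sqrt{nr}/c$ and $|S(n,r;c)|\le c$, these errors sum to $O(Z^{O(1)}T^{-1})$. Finally $\varphi$ is real, and Fresnel's integral gives
\[
\intt e^{ixv^2/2}\varphi(v)\,dv=(1+i)\sqrt{\frac\pi x}\intt w_T(t)|t|e^{-2it^2/x}dt=(1+i)\sqrt{\frac\pi x}\,X\,\widehat w\Big(\frac{X}{\pi x}\Big).
\]
Substituting the value of $x$ completes the proof.
\end{proof}

\subsection{Test functions}
Fix a smooth function $U:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For the proof of Theorem \ref{main} we take $Z=T^\eta$, where $\eta$ is a small absolute constant chosen at the end, and
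\begin{equation}\label{wdef}
w(y)=e^{-y}\big(1-U(Zy)\big)\big(1-U(Z|1-y|)\big)U(2y/Z).
\end{equation}
This function is $Z$-flat, and Lemma \ref{afelemma} applies on its support.

Let $\mathcal S$ be the sum over $j$ in \eqref{mainline}. We have $w_T(t_j)=e^{-t_j^2/T^2}$ unless $t_j\le T\sqrt{2/Z}$, or $|t_j-T|\le2T/Z$, or $t_j\ge T\sqrt{Z/2}$. The last range contributes negligibly to $\mathcal S$. By Cauchy--Schwarz, \eqref{ls1} and \eqref{ls2}, each of the other two contributes $O(T^{2+\epsilon}Z^{-1/2})$, even with absolute values. We now insert Lemma \ref{afelemma}, whose error terms contribute $O(Z^{O(1)}T)$ by \eqref{ls1}. This gives
\begin{equation}\label{trimmed}
\mathcal S=\sum_j\omega_jw_T(t_j)\Sigma_1(u_j)\Sigma_2(u_j)+O(T^{2+\epsilon}Z^{-1/2}).
\end{equation}

\section{Applying the trace formula}\label{applysection}

With $w$ as in \eqref{wdef}, put
\[
W(x_1,x_2;y)=w(y)\,V_1\Big(\frac{4\pi^2x_1}{d\,y}\Big)V_2\Big(\frac{4\pi^2x_2}{|1-y|}\Big)U\Big(\frac{x_1}{Z^2}\Big)U\Big(\frac{x_2}{Z^2}\Big).
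\]
By the decay of $V_k$, the last two factors can be inserted into \eqref{trimmed} at negligible cost. So the sum in \eqref{trimmed} is, up to a negligible error,
\[
4\sum_{n,r\ge1}\frac{b(n)\lam(r)}{\sqrt{nr}}\sum_j\omega_j\lambda_j(n)\lambda_j(r)\,W\Big(\frac nX,\frac rX;\frac{t_j^2}{X}\Big).
\]
For $x_1,x_2\ge1/X$, the function $y\mapsto W(x_1,x_2;y)$ is $Z^{O(1)}$-flat. We apply \eqref{levelone} and Lemma \ref{bessel} for each pair $n,r\le2Z^2X$. By \eqref{rankin} the error terms sum to $O(Z^{O(1)}T)$. Hence
\begin{equation}\label{split}
\mathcal S=\mathcal D+\mathcal O-\mathcal E+O(T^{2+\epsilon}Z^{-1/2}),
\end{equation}
where the diagonal, off-diagonal and Eisenstein parts are
\begin{align}
\label{Ddef}\mathcal D&=\frac{2X}{\pi^2}\int_0^\infty\sum_{r\ge1}\frac{b(r)\lam(r)}{r}\,W\Big(\frac rX,\frac rX;y\Big)dy,\\
\label{Odef}\mathcal O&=\frac{2}{\pi^2}\,\Re\sum_{c\ge1}\frac{1+i}{\sqrt c}\sum_{n,r\ge1}b(n)\lam(r)\Psi_c(n,r)\,g_c\Big(\frac nX,\frac rX\Big),\\
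\mathcal E&=\intt w_T(t)\frac{\Sigma_1(t)\Sigma_2(t)}{|\zeta(1+2it)|^2}\frac{dt}{2\pi},
\end{align}
and
\begin{equation}\label{gc}
g_c(x_1,x_2)=\frac1{\sqrt{x_1x_2}}\int_0^\infty W(x_1,x_2;y)\,e\Big(-\frac{cy}{4\pi^2\sqrt{x_1x_2}}\Big)dy.
\end{equation}

\section{The Eisenstein series}

On the support of $w_T$, Lemma \ref{afelemma} gives $\Sigma_2(t)=|L(\half+it,f)|^2+O(1)$. The same lemma, with Weyl's bound $\zeta(\half+it)\ll|t|^{1/6+\epsilon}$ and the convexity bound for $L(\half+it,\chi)$, gives $\Sigma_1(t)\ll|t|^{5/6+\epsilon}$. Also $1/\zeta(1+2it)\ll T^\epsilon$. In this range $L(\half+it,f)$ has an approximate functional equation of length $O(Z^{O(1)}T)$. So \eqref{rankin} and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{ik} yield
\begin{equation}\label{Ebound}
\mathcal E\ll Z^{O(1)}T^{5/6}\int_0^{T\sqrt Z}\big(1+|L(\thalf+it,f)|^2\big)dt\ll Z^{O(1)}T^{11/6}.
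\end{equation}

\section{The diagonal}\label{diagsection}

Fix $y$ in the support of $w$, and put
\[
P(x)=L(1,\chi)\Big(\gamma+\half\log\frac{|1-y|}{4\pi^2x}\Big),\qquad R(x)=V_1\Big(\frac{4\pi^2x}{d\,y}\Big)V_2\Big(\frac{4\pi^2x}{|1-y|}\Big)-P(x).
\]
Then $W(x,x;y)=w(y)(P(x)+R(x))U(x/Z^2)^2$. By \eqref{Vsmall}, $R(x)$ is negligible for $1/X\le x\le2/Z^2$, so we may multiply it by $1-U(Z^2x)$. The function
\[
x^{-1}R(x)U(x/Z^2)^2\big(1-U(Z^2x)\big)
\]
is $Z^{O(1)}$-flat. If $\eta$ is small enough, Proposition \ref{shiftprop} with $\kappa=1$ and $\ell=0$ shows that $R$ contributes $O(w(y)T^{-\Delta})$ to the sum over $r$ in \eqref{Ddef}.

For the contribution of $P$, note that \eqref{L1} with $u_j=f$ gives
\[
L(1,\chi)\sum_{r\ge1}\frac{b(r)\lam(r)}{r^{1+s}}=\cL(s).
\]
Let $\widetilde U(s)=\int_0^\infty U(x)^2x^{s-1}dx$. Its only pole is a simple one at $s=0$, with residue $1$, and it decays rapidly in vertical strips. By Mellin inversion,
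\begin{multline*}
\sum_{r\ge1}\frac{b(r)\lam(r)}{r}P\Big(\frac rX\Big)U\Big(\frac r{Z^2X}\Big)^2\\
=\frac1{2\pi i}\int_{(1)}\bigg(\Big(\gamma+\half\log\frac{X|1-y|}{4\pi^2}\Big)\cL(s)+\half\cL'(s)\bigg)(Z^2X)^s\,\widetilde U(s)\,ds.
\end{multline*}
Move the line to $\Re s=-\frac14$. There the convexity bound gives $\cL(s),\cL'(s)\ll(T+|s|)^{1/2+\epsilon}$, so the new integral is $O(T^\epsilon Z^{-1/2})$. Collecting the residue at $s=0$, we find
\[
\mathcal D=\frac X{\pi^2}\int_0^\infty w(y)\bigg(\cL'(0)+\cL(0)\Big(2\gamma+\log\frac{X|1-y|}{4\pi^2}\Big)\bigg)dy+O(T^{2+\epsilon}Z^{-1/2}).
\]
Since $\cL(0),\cL'(0)\ll T^\epsilon$, replacing $w(y)$ by $e^{-y}$ costs $O(T^{2+\epsilon}Z^{-1})$. An integration by parts gives $\int_0^\infty e^{-y}\log|1-y|\,dy=-\mathrm{Ei}(1)/e$. Therefore, with $C$ as in \eqref{constant},
\begin{equation}\label{Dfinal}
\mathcal D=T^2\Big(\frac{2\cL(0)}{\pi^2}\log T+C\Big)+O(T^{2+\epsilon}Z^{-1/2}).
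\end{equation}

\section{The off-diagonal: reduction to shifted sums}

The next lemma is the precise form of \eqref{sketch}. It holds for any parameter $Z$ allowed by our convention.

\begin{lemma}\label{resonance}
Let $c\le Z$ and $|\ell|\le Z$. Let $g$ be a $Z$-flat function of two variables, and suppose that $\sum_{r\le ZX}|\alpha(r)|\ll Z^2X$. Then
\begin{multline*}
\sum_{n,r\ge1}b(n+\ell)\alpha(r)\Psi_c(n,r)\,g\Big(\frac nX,\frac rX\Big)\\
\ll Z^{O(1)}\bigg(1+\sup_{\substack{|m|\le Z^{O(1)}\\u>0}}\Big|\sum_{r\ge1}\alpha(r)\,b(\kappa_cr+m)\,g\Big(\frac{ur}X,\frac rX\Big)\Big|\bigg).
\end{multline*}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_c$, and fix $r\in[X/Z,ZX]$. Open the Kloosterman sum in $\Psi_c(n,r)$ and apply Lemma \ref{voronoi} in the variable $n+\ell$. This gives
\begin{equation}\label{aftervor}
\sum_nb(n+\ell)\Psi_c(n,r)\,g\Big(\frac nX,\frac rX\Big)=\frac1{c\sqrt\kappa}\sum_{q\in\mathbb{Z}}b(q)\,S^\chi(\ell,q-\kappa r;c)\,I(q),
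\end{equation}
where
\[
I(q)=\int_0^\infty g\Big(\frac xX,\frac rX\Big)e\Big(\frac{2\sqrt{xr}}c\Big)\cJ\Big(\frac{q(x+\ell)}{\kappa c^2}\Big)\frac{dx}{(xr)^{1/4}}.
\]
The terms with $q<0$ are negligible by the decay of $\cJ$, and $I(0)$ is negligible by integration by parts.

For $q>0$, insert \eqref{Jasymp}. The function $\sqrt{xr}-\sqrt{(x+\ell)r}$ remains $O_\nu(Z^2)$ after applying $x^\nu\partial_x^\nu$, so its exponential can be put into the amplitude. The remaining phase is $\frac2c\sqrt{x+\ell}\,(\sqrt r\pm\sqrt{q/\kappa})$. Each integration by parts in the variable $\sqrt{x+\ell}$ gains a factor
\[
Z^{O(1)}\big(T\,|\sqrt r\pm\sqrt{q/\kappa}\,|\big)^{-1}.
\]
Up to a negligible error, we may therefore keep only the lower sign and only the terms $q=\kappa r+m$ with $|m|\le Z^{O(1)}$.

For these terms, put $x=ur$, so that $Z^{-2}\le u\le Z^2$. By Taylor's theorem and \eqref{Jasymp},
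\begin{align*}
2\sqrt{xr}-2\sqrt{(x+\ell)(r+m/\kappa)}&=-\frac{\ell+mu/\kappa}{\sqrt u}+O\Big(\frac{Z^{O(1)}}X\Big),\\
\cJ_-\Big(\frac{q(x+\ell)}{\kappa c^2}\Big)&=\frac{(1-i)\sqrt c}{2(xr)^{1/4}}\Big(1+O\Big(\frac{Z^{O(1)}}X\Big)\Big).
\end{align*}
Hence
\[
I(\kappa r+m)=\frac{(1-i)\sqrt c}2\int_{Z^{-2}}^{Z^2}g\Big(\frac{ur}X,\frac rX\Big)e\Big(-\frac{\ell+mu/\kappa}{c\sqrt u}\Big)\frac{du}{\sqrt u}+O\Big(\frac{Z^{O(1)}}X\Big).
\]
Neither this exponential nor the factor $S^\chi(\ell,m;c)$ in \eqref{aftervor} depends on $r$. Multiply by $\alpha(r)$ and sum over $r$. Estimating $S^\chi$, the sum over $m$ and the integral over $u$ trivially, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to bound \eqref{Odef}. Repeated integration by parts in \eqref{gc} shows that we may restrict to $c\le Z^{O(1)}\sqrt{x_1x_2}$, where $x_1=n/X$ and $x_2=r/X$. Since $x_1,x_2\le2Z^2$, this forces $c\le Z^{B}$ and $x_1,x_2\ge Z^{-B}$ for a computable absolute constant $B$. At negligible cost we may thus multiply $g_c$ by
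\[
\big(1-U(2Z^Bx_1)\big)\big(1-U(2Z^Bx_2)\big).
\]
After this change $g_c$ is $Z^{O(1)}$-flat, and so is $x\mapsto g_c(ux,x)$, uniformly in $u>0$. Apply Lemma \ref{resonance} with $\ell=0$, $\alpha=\lam$ and $Z^{O(1)}$ in place of $Z$. If $\eta$ is small enough, Proposition \ref{shiftprop} applies to the resulting sums over $r$, and
\begin{equation}\label{Obound}
\mathcal O\ll Z^{O(1)}T^{2-\Delta}.
\end{equation}
Choose $\eta$ so small that, in addition, \eqref{Ebound} and \eqref{Obound} are $O(T^2Z^{-1/2})$. All conditions on $\eta$ involve only $\Delta$ and computable absolute exponents. The theorem now follows from \eqref{split} and \eqref{Dfinal}, with $\delta=\eta/3$.
\end{proof}

\section{The off-diagonal: bounding the shifted sums}\label{shiftsection}

In this section we prove Proposition \ref{shiftprop}. The choices of $Z$ and $w$ made in \eqref{wdef} are no longer in force.

\subsection{An additive divisor sum}
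We use the classical approach of opening one divisor function, with the smooth form of the hyperbola method found in \cite{meu}. The oscillating weight removes the main term.

\begin{lemma}\label{divisor}
There is a computable absolute constant $B_0\ge1$ with the following property. If $g$ is $Z$-flat, $|\ell|,|m|\le T$ and $Z^{B_0}\le\xi\le T$, then
\[
\sum_{r\ge1}b(r+\ell)\,b(r+m)\,g\Big(\frac rX\Big)e\Big(-\frac{\xi X}r\Big)\ll\xi^{O(1)}X^{3/4}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\theta$ on $(0,\infty)$ with $\theta(x)+\theta(1/x)=1$ and $\theta(x)=0$ for $x\ge2$. Then
\[
b(n)=\sum_{k|n}\big(\chi(k)+\chi(n/k)\big)\,\theta(k^2/n).
\]
Insert this for $b(r+\ell)$, and split $(r+\ell)/k$ into classes $v$ modulo $d$. With $n=r+m$, our sum becomes
\[
\sum_{k\le2\sqrt{ZX}}\ \sum_{v\bmod d}\big(\chi(k)+\chi(v)\big)\sum_{n\equiv n_0\bmod kd}b(n)\Phi_k(n),
\]
where $n_0=kv-\ell+m$ and
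\[
\Phi_k(x+m)=g\Big(\frac xX\Big)\theta\Big(\frac{k^2}{x+\ell}\Big)e\Big(-\frac{\xi X}x\Big).
\]
Detect the congruence by additive characters and apply Lemma \ref{voronoi}. The sum over $n$ equals
\begin{equation}\label{progression}
\frac1{kd}\sum_{c|kd}\frac1{c\sqrt{\kappa_c}}\sum_{q\in\mathbb{Z}}b(q)\,S^\chi(n_0,q;c)\int_0^\infty\Phi_k(x)\cJ\Big(\frac{qx}{\kappa_cc^2}\Big)dx.
\end{equation}

As a function of $x/X$, the amplitude $g(x/X)\theta(k^2/(x+\ell))$ is $Z^{O(1)}$-flat, uniformly in $k$. If $B_0$ is large enough, integration by parts in the variable $X/x$ shows that $\int\Phi_k$ is negligible. This disposes of $q=0$.

For $q\ne0$, we have $|q|x/(\kappa_cc^2)\gg|q|/Z^2$ on the support of $\Phi_k$, because $c^2\ll ZX$. Also $x^\nu\Phi_k^{(\nu)}(x)\ll_\nu\xi^{O(\nu+1)}$. By the decay of $\cJ$ for $q<0$, and by \eqref{Jasymp} and integration by parts for $q>0$, we may restrict to $|q|\le\xi^{O(1)}$. For these $q$, the bound $\cJ(y)\ll|y|^{-1/4}$ shows that the integral is $O(Z^{O(1)}c^{1/2}X^{3/4})$, while \eqref{weil} gives $S^\chi(n_0,q;c)\ll c^{1/2+\epsilon}|q|^{1/2}$. So \eqref{progression} is $O(k^{-1}\xi^{O(1)}X^{3/4})$, and we sum over $k$ and $v$.
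\end{proof}

\subsection{A short mean square}
\begin{proof}[Proof of Proposition \ref{shiftprop}]
Let $Z=T^\Delta$ and $M=Z^B$. We will choose the absolute constant $B\ge2$ first, and then take $\Delta$ so small that every fixed power of $M$ occurring below is at most $T^{\eta_0}$. None of the exponents written as $O(1)$ depends on $B$. We may assume that $g$ is real. Put
\[
\beta(n)=b(n+\ell)\,g\Big(\frac n{\kappa X}\Big),\qquad D=\sum_{r\ge1}\lam(r)\beta(\kappa r),
\]
so that $D$ is the sum to be bounded.

Fix a smooth function $w_0\ge0$ supported in $[-\half,\half]$ with $w_0(0)=1$. Then $w(y)=w_0(M(y-1))$ is $M$-flat, with $w(1)=1$ and $\int w\ll1/M$. The cusp form $F(z)=(d+1)^{-1/2}f(\kappa z)$ has norm one on $\Gamma_0(d)\backslash\mathbb{H}$, so we may include it in the basis defining $\cK_d$. Its Fourier coefficients are supported on multiples of $\kappa$, and
\[
\Big|\sum_n\beta(n)\rho_F(n)\Big|^2=\frac\kappa{d+1}\cdot\frac{D^2}{L(1,\sym^2f)}.
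\]
By positivity,
\[
D^2\ll T^\epsilon\sum_{n,r}\beta(n)\beta(r)\,\cK_d(n,r;w_T).
\]
Apply Lemma \ref{bessel} with $M$ in place of $Z$. By the decay of $\widehat w$, only $c\le M^{O(1)}$ matters. Writing out $\widehat w$ as an integral, we get
\begin{equation}\label{meansquare}
D^2\ll\frac{Z^{O(1)}X^2}M+\frac{M^{O(1)}X^2}T+\frac{T^\epsilon X}M\sup_{\half\le y\le\frac32}\ \sum_{\substack{c\le M^{O(1)}\\d|c}}|\mathcal B_c(y)|,
\end{equation}
where
\[
\mathcal B_c(y)=\sum_{n,r}\beta(n)\beta(r)\Psi_c(n,r)\,e\Big(-\frac{cyX}{4\pi^2\sqrt{nr}}\Big).
\]

The weight in $\mathcal B_c(y)$, namely
\[
g\Big(\frac{x_1}\kappa\Big)g\Big(\frac{x_2}\kappa\Big)e\Big(-\frac{cy}{4\pi^2\sqrt{x_1x_2}}\Big),
\]
is $(cZ)^{O(1)}$-flat. We apply Lemma \ref{resonance} with $(cZ)^{O(1)}$ in place of $Z$ and with $\alpha(r)=b(r+\ell)$. Since $d|c$, we have $\kappa_c=1$. Thus
\begin{equation}\label{Bc}
\mathcal B_c(y)\ll(cZ)^{O(1)}\bigg(1+\sup_{\substack{|m|\le(cZ)^{O(1)}\\u>0}}\Big|\sum_rb(r+\ell)\,b(r+m)\,g_u\Big(\frac rX\Big)e\Big(-\frac{\xi X}r\Big)\Big|\bigg),
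\end{equation}
where
\[
g_u(x)=g\Big(\frac{ux}\kappa\Big)g\Big(\frac x\kappa\Big),\qquad\xi=\frac{cy}{4\pi^2\sqrt u}.
\]
The function $g_u$ vanishes unless $Z^{-2}\le u\le Z^2$. In that range it is $Z^{O(1)}$-flat, independently of $c$, and $c/Z\ll\xi\ll cZ$. So there is an absolute constant $B_1$, independent of $B$, such that Lemma \ref{divisor} applies to the sum in \eqref{Bc} whenever $c>Z^{B_1}$. For these moduli, $\mathcal B_c(y)\ll M^{O(1)}X^{3/4}$. For $c\le Z^{B_1}$ we estimate the sum in \eqref{Bc} trivially, and get $\mathcal B_c(y)\ll Z^{O(1)}X$.

Inserting these two bounds into \eqref{meansquare} gives
\[
D^2\ll T^4\big(Z^{B_2}M^{-1}+M^{B_3}T^{-1/2}\big),
\]
with computable absolute constants $B_2,B_3\ge1$ that do not depend on $B$. Take $B=B_2+2$, and then take $\Delta$ small enough that also $M^{B_3}Z^2\le T^{1/2}$. We conclude that $D\ll T^2/Z=T^{2-\Delta}$.
\end{proof}

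\end{document}
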